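\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\E{\mathbb{E}}
\newcommand\Ent{\operatorname{Ent}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{Pairs at a given distance in subsets of the discrete cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a fixed integer $r\geq2$, let $D_r(n,N)$ be the largest average number of neighbours at Hamming distance $r$ within a set of at most $N$ points of $\{0,1\}^n$. Its order of magnitude is known. We determine it asymptotically whenever $N$ is superpolynomial in $n$, by an explicit formula if $N=2^{o(n)}$ and by a variational problem on $[0,1]$ otherwise. For distance two we obtain
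$$ D_2\Big(n,\binom nk\Big)=(1+o(1))\max\Big(kn,\ \frac12\log_2^2\binom nk\Big)\qquad(1\le k\le n/2). $$
The optimal shape changes from a ball to a subcube at size $2^{H_*n}$, where $H_*\approx0.395$. Above this threshold we prove an exact inequality and find all cases of equality.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\{0,1\}^n$ be non-empty. The average number of neighbours at Hamming distance $r$ in $X$ is
$$ d_r(X)=\frac1{|X|}\,\#\{(x,y)\in X^2:\operatorname{dist}(x,y)=r\}. $$
For real $1\le N\le2^n$, let $D_r(n,N)$ be the maximum of $d_r(X)$ over sets with $|X|\le N$. All logarithms are to base $2$. The case $r=1$ is settled by the edge-isoperimetric inequality of Harper, Lindsey, Bernstein and Hart (see \cite{Harper,Hart}), which gives
\begin{equation}\label{eq:harper}
d_1(X)\le\log|X|,
\end{equation}
with equality for subcubes.

In this paper we study $D_r(n,N)$ for fixed $r\ge2$ and large $n$, a problem which goes back to Kahn, Kalai and Linial \cite{KKL}. Subcubes now have competitors: the vectors of weight $k$ form a set of size $\binom nk$ with $d_2=k(n-k)$. Rashtchian and Raynaud \cite{RR} found the maximum number of pairs at distance at most $r$ up to a factor depending on $r$. For distance two and $1\le k\le n/2$, Kirshner and Samorodnitsky \cite[Corollary 7]{KS} proved that $D_2(n,\binom nk)\le e^2k(n-k)$. Mudgal, Schildkraut and Zakharov \cite[Theorem 1.4]{MSZ}, in connection with additive energies, recently obtained
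\begin{equation}\label{eq:msz}
D_2\Big(n,\binom nk\Big)\le4kn .
\end{equation}
Our aim is to replace these estimates by asymptotic formulas.

Let $h(p)=-p\log p-(1-p)\log(1-p)$, and let $h^{-1}$ be its inverse with values in $[0,1/2]$. If $\pi$ is the law of $r$ independent bits with means $p_1,\dots,p_r$, put
$$ K_r(p_1,\dots,p_r)=\sum_{z\in\{0,1\}^r}\min(\pi(z),\pi(\bar z)), $$
where $\bar z$ is the complement of $z$. For $0\le H\le1$ define
$$ \Theta_r(H)=\sup\Big\{\int K_r\dd\nu^{\otimes r}:\ \nu\text{ a probability measure on }[0,1],\ \int h\dd\nu\le H\Big\}. $$

\begin{theorem}\label{thm:main}
Fix $r\ge2$, and write $L=\log N$ and $s=\lfloor r/2\rfloor$.
\begin{enumerate}
\item[(i)] Uniformly for $1\le N\le2^n$, we have
$$ D_r(n,N)=\Big(\Theta_r(L/n)+O_r\big((\log n)^{-1/2}\big)\Big)\binom nr. $$
\item[(ii)] Suppose that $L/n\to0$ and $L/\log n\to\infty$, and let $m=L/\log(n/L)$. Then
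$$ D_r(n,N)=(1+o(1))\frac{(mn)^s}{(s!)^2}\times\begin{cases}1&\text{if }r=2s,\\[2pt] \dfrac{s^s}{(s+1)^{s+1}}\,L&\text{if }r=2s+1.\end{cases} $$
\end{enumerate}
\end{theorem}

Since $\Theta_r(H)\ge H^r$, the two parts together determine $D_r(n,N)$ up to a factor $1+o(1)$ for every superpolynomial $N$. For distance two we can solve the variational problem.

\begin{theorem}\label{thm:two}
We have $\Theta_2(H)=\max(2h^{-1}(H),H^2)$. Uniformly for integers $1\le k\le n/2$,
$$ D_2\Big(n,\binom nk\Big)=(1+o(1))\max\Big(kn,\ \frac12\log^2\binom nk\Big). $$
\end{theorem}

The two terms come from Hamming balls and from subcubes. The equation $h(\alpha)^2=2\alpha$ has a unique root $\alpha_*\approx0.078$ in $(0,1/2)$, and we set $H_*=h(\alpha_*)\approx0.395$. Thus the constant $4$ in \eqref{eq:msz} can be replaced by $1+o(1)$ for $k\le\alpha_*n$. Beyond this point subcubes take over, and there we can remove the error term.

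\begin{theorem}\label{thm:exact}
Let $\eps>0$ and $n\ge n_0(\eps)$. If $X\subset\{0,1\}^n$ and $L=\log|X|\ge(H_*+\eps)n$, then
$$ d_2(X)\le\frac{L(L+1)}2. $$
Equality holds if and only if $X$ consists of the points of one parity in a subcube of dimension $L+1$.
\end{theorem}

By Theorem \ref{thm:two}, the constant $H_*$ cannot be lowered. Appending a parity bit turns distances $1$ and $2$ into distance $2$. Hence subcubes of dimension at least $(H_*+\eps)n$ exactly solve the edge-isoperimetric problem in the square of the hypercube, once $n$ is large.

Section \ref{sec:outline} contains the basic tools, a sketch of the arguments and some open questions. We prove the lower bounds of Theorem \ref{thm:main} in Section \ref{sec:lower} and the upper bounds in Section \ref{sec:upper}. Theorems \ref{thm:two} and \ref{thm:exact} occupy Sections \ref{sec:two} and \ref{sec:exact}.

\section{Proof outline}\label{sec:outline}

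Implied constants may depend on $r$. Given a non-empty $X\subset\{0,1\}^n$ and a coordinate $i$, we define the \emph{random slice} $X'\subset\{0,1\}^{n-1}$ as follows. Pick $x\in X$ uniformly, keep the points of $X$ that agree with $x$ in coordinate $i$, and delete that coordinate. Let $\ell=\log(|X|/|X'|)$, and let $p_i$ be the proportion of points of $X$ with $x_i=1$. Then
\begin{equation}\label{eq:ell}
\E\ell=h(p_i),\qquad\E\ell^2\le3,\qquad\E2^\ell\le2.
\end{equation}
We will use the standard inequalities $h(p)\ge4p(1-p)\ge2\min(p,1-p)$.

\begin{lemma}\label{lem:lip}
The function $\Theta_r$ is non-decreasing and $r$-Lipschitz, and $H^r\le\Theta_r(H)\le H$.
\end{lemma}

\begin{proof}
Monotonicity is clear. The measure with mass $H$ at $1/2$ and mass $1-H$ at $0$ gives the lower bound. Each pair $\{z,\bar z\}$ has one member with $z_i=0$ and one with $z_i=1$, so for every $i$
\begin{equation}\label{eq:Kmin}
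K_r(p_1,\dots,p_r)\le2\min(p_i,1-p_i)\le h(p_i).
\end{equation}
This gives the upper bound. If $H<H'$, mixing an admissible measure for $H'$ with the point mass at $0$ shows that $\Theta_r(H)\ge(H/H')^r\Theta_r(H')$. Hence
$$ \Theta_r(H')-\Theta_r(H)\le H'\big(1-(H/H')^r\big)\le r(H'-H).\qedhere $$
\end{proof}

\subsection{Large sets}

Part (i) of Theorem \ref{thm:main} reduces a problem in $n$ dimensions to a problem about the bias of a single coordinate. For the lower bound we take a level set of a product measure, which is a weighted Hamming ball.

For the upper bound we pass to random slices until the uniform measure on the set has nearly independent coordinates. That conditioning reduces correlations is an idea familiar from the pinning lemmas of Montanari \cite{Montanari} and of Raghavendra and Tan \cite{RT}. However, $\Theta_r$ need not be concave, so it is not enough to control the entropy of the slices on average. We show that the entropy per coordinate is a supermartingale with very small increments. It is therefore unlikely to rise noticeably, and its drift measures the distance from independence.

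\subsection{Small sets}

For part (ii) we follow \cite{RR} in compressing the set and separating the large indices from the small ones. The sharp constants come from placing the dividing line close enough to $n$. For odd $r$ we also need an inequality which shares the entropy between the two groups of indices.

\subsection{The exact inequality}

Theorem \ref{thm:exact} is proved by induction on the dimension. Slicing may lead out of the range in which the inequality holds. We therefore add a correction term, large enough for the asymptotic result to apply near the threshold, and show that the slack in the inductive step absorbs it.

\subsection{Questions and speculations}

Theorem \ref{thm:main} gives no asymptotic formula when $N$ is polynomial in $n$. Two further points are left open.

\begin{question}
For $k\le(\alpha_*-\eps)n$ and large $n$, does the set of vectors with weights $k,k-2,k-4,\dots$ maximize $d_2$ among sets of its size?
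\end{question}

\begin{question}
Find $\Theta_r$ in closed form for $r\ge3$.
\end{question}

Proposition \ref{prop:theta} below shows that $\Theta_r(H)=H^r$ for $H$ close to $1$. For odd $r$ and small $H$, the construction in Section \ref{sec:lower} suggests the product of a subcube and a ball.

\section{Lower bounds for $D_r$}\label{sec:lower}

\subsection{Large sets}

Let $H=L/n$. By Lemma \ref{lem:lip} we may assume that $H>n^{-1/3}$, and it is enough to show that
\begin{equation}\label{eq:lower}
\int K_r\dd\nu^{\otimes r}\le\binom nr^{-1}D_r(n,N)+O(n^{-1/3})
\end{equation}
whenever $\int h\dd\nu\le H-n^{-1/3}$.

Draw $p_1,\dots,p_n$ independently from $\nu$, and let $P$ be the product measure on $\{0,1\}^n$ with these means. For $\tau>0$ let $X_\tau=\{x:P(x)>\tau\}$, and let $T(\tau)$ be the number of ordered pairs at distance $r$ in $X_\tau$. Write $x^S$ for $x$ with the coordinates in $S$ flipped. Then
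$$ \int_0^\infty T(\tau)\dd\tau=\sum_{|S|=r}\sum_x\min(P(x),P(x^S))=\sum_{|S|=r}K_r\big((p_i)_{i\in S}\big). $$
If $\tau\ge1/N$ then $|X_\tau|\le N$. Since $\int_0^\infty|X_\tau|\dd\tau=1$, this range contributes at most $D_r(n,N)$. The range $\tau<1/N$ contributes at most
$$ \binom nr\sum_x\min(P(x),1/N)=\binom nr\,\E_{x\sim P}\min\Big(1,\frac1{NP(x)}\Big). $$
Under the joint law of $(p_i)$ and $x$, the variable $-\log P(x)$ is a sum of $n$ independent terms. It has mean at most $L-n^{2/3}$ and variance at most $3n$. By Chebyshev's inequality it exceeds $L-n^{2/3}/2$ with probability $O(n^{-1/3})$. Taking expectations gives \eqref{eq:lower}.

\subsection{Small sets}

Under the hypotheses of (ii) we have $m\to\infty$. Moreover, if $k\asymp m$, then
$$ \log\binom nk\le k\log(en/k)=(1+o(1))k\log(n/L). $$
Fix a small $\delta>0$. If $r=2s$, take the vectors of weight $k=\lfloor(1-\delta)m\rfloor$. For large $n$ this set has at most $N$ points, and $d_r=\binom ks\binom{n-k}s$.

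If $r=2s+1$, let $u=\lfloor L/(s+1)\rfloor$ and $k=\lfloor(1-\delta)sm/(s+1)\rfloor$. Take the product of $\{0,1\}^u$ with the set of vectors of weight $k$ in $\{0,1\}^{n-u}$. Again there are at most $N$ points, and $d_r\ge u\binom ks\binom{n-u-k}s$. In both cases the required bound follows by letting $\delta\to0$.

\section{Upper bounds for $D_r$}\label{sec:upper}

\subsection{Large sets}

For non-empty $X\subset\{0,1\}^n$ with $n\ge r$, define
$$ \theta(X)=\frac{d_r(X)}{\binom nr},\qquad H(X)=\frac{\log|X|}n,\qquad\Delta(X)=\frac1n\sum_{i=1}^nh(p_i)-H(X). $$
Thus $\theta(X)$ is the probability that $x^S\in X$, for a uniform point $x\in X$ and a uniform $r$-set $S$. Subadditivity of the Shannon entropy $\Ent$ gives $\Delta(X)\ge0$.

\begin{lemma}\label{lem:product}
We have $\theta(X)\le\Theta_r(H(X))+O(\Delta(X)^{1/2}+1/n)$.
\end{lemma}

\begin{proof}
Fix $S$. Let $\mu_S$ be the law of the restriction $x_S$, and let $\pi_S$ be the product of its marginals. The map $x\mapsto x^S$ is injective and replaces $x_S$ by its complement, so
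$$ \mathbb P(x^S\in X)\le\sum_z\min(\mu_S(z),\mu_S(\bar z))\le K_r\big((p_i)_{i\in S}\big)+2\|\mu_S-\pi_S\|_1. $$
The inequalities of Pinsker and Han (see \cite{CT}) give, respectively,
$$ \|\mu_S-\pi_S\|_1^2\le2\Big(\sum_{i\in S}h(p_i)-\Ent(x_S)\Big),\qquad\E_S\Ent(x_S)\ge\frac rn\Ent(x). $$
Hence $\E_S\|\mu_S-\pi_S\|_1\le(2r\Delta(X))^{1/2}$. Let $\nu$ be the empirical measure of $p_1,\dots,p_n$. Comparing sampling with and without replacement, we get
$$ \E_SK_r\big((p_i)_{i\in S}\big)\le\int K_r\dd\nu^{\otimes r}+O(1/n)\le\Theta_r(H(X)+\Delta(X))+O(1/n). $$
Now apply Lemma \ref{lem:lip} and $\Delta(X)\le1$.
\end{proof}

We now prove the upper bound in (i). Let $n$ be large and put $X_n=X$. For $k>r$, let $X_{k-1}\subset\{0,1\}^{k-1}$ be the random slice of $X_k$ in a uniformly random coordinate. Choosing first a coordinate and then an $r$-set avoiding it produces a uniform $r$-set. It follows that $\E\theta(X_k)=\theta(X)$ for all $k\ge r$.

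Write $H_k=H(X_k)$, $\Delta_k=\Delta(X_k)$ and $\ell_k=\log(|X_k|/|X_{k-1}|)$, so that $(k-1)H_{k-1}=kH_k-\ell_k$. By \eqref{eq:ell}, conditionally on $X_n,\dots,X_k$, the variable $\ell_k$ has mean $H_k+\Delta_k$ and variance at most $3$. Therefore
\begin{equation}\label{eq:drift}
H_{k-1}=H_k-\frac{\Delta_k}{k-1}+\xi_k,
\end{equation}
where $\xi_n,\xi_{n-1},\dots$ are martingale differences with $\E\xi_k^2\le3/(k-1)^2$. As $0\le H_k\le1$, summing \eqref{eq:drift} gives
$$ \sum_{\sqrt n<k\le n}\frac{\E\Delta_k}{k-1}\le1. $$
So we can fix $k\in(\sqrt n,n]$ with $\E\Delta_k=O(1/\log n)$. Since the drift in \eqref{eq:drift} is never positive, we also have $H_k\le H(X)+\sum_{j>k}\xi_j$, and hence
$$ \E(H_k-H(X))_+=O(k^{-1/2}). $$
By Lemmas \ref{lem:product} and \ref{lem:lip} and the Cauchy--Schwarz inequality,
$$ \theta(X)=\E\theta(X_k)\le\Theta_r(H(X))+O\big(k^{-1/2}+(\E\Delta_k)^{1/2}\big)\le\Theta_r(H(X))+O\big((\log n)^{-1/2}\big). $$
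Since $\Theta_r$ is non-decreasing, this proves (i).

\subsection{Small sets}

We identify points of the cube with subsets of $[n]=\{1,\dots,n\}$. Call $X$ \emph{compressed} if it is closed under deleting an element, and under replacing an element by a smaller one that is not already present. The following reduction is standard (see \cite{RR}).

\begin{lemma}\label{lem:compress}
For every $X$ there is a compressed set of the same size with at least as many pairs at distance at most $r$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the flip of one coordinate or the transposition of two. In each two-point orbit of $\sigma$, call the set with the smaller sum of elements \emph{low}. If $X$ contains exactly one point of such an orbit, replace it by the low one. The number of pairs at distance at most $r$ between two orbits can change only when both orbits have two points, $X$ contains exactly one point of each, and exactly one of these is low. It then does not decrease, because $\operatorname{dist}(x,y)\le\operatorname{dist}(x,\sigma y)$ for low $x,y$. Every operation that changes $X$ reduces $\sum_{x\in X}\sum_{i\in x}i$, so the process ends in a compressed set.
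\end{proof}

Let $X$ be compressed with $|X|\le2^L$, where $L\ge1$. Then every $x\in X$ has $|x|\le L$.

\begin{lemma}\label{lem:budget}
Let $M\ge2L$ be an integer. Let $w\subset[n]\setminus[M]$, and suppose that the set $X_w=\{u\subset[M]:u\cup w\in X\}$ is non-empty. Then
$$ \log|X_w|+|w|\log(M/2L)\le L. $$
In particular, each $x\in X$ has at most $L/\log(M/2L)$ elements exceeding $M$.
\end{lemma}

\begin{proof}
Put $j=|w|$. If $u\in X_w$ and $v\subset[M]\setminus u$ has size $j$, then $u\cup v\in X$. There are at least $|X_w|\binom{M-\lfloor L\rfloor}j$ such pairs $(u,v)$, and each member of $X$ arises from at most $\binom{\lfloor L\rfloor}j$ of them. The ratio of these two binomial coefficients is at least $(M/2L)^j$.
\end{proof}

\begin{proposition}\label{prop:small}
The upper bound in Theorem \ref{thm:main}(ii) holds. For even $r$ it holds whenever $L\ge1$ and $L/n\to0$.
\end{proposition}

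\begin{proof}
By Lemma \ref{lem:compress}, it suffices to bound the number of ordered pairs at distance at most $r$ in a compressed set $X$. Let $q=n/L\to\infty$, fix $\delta\in(0,1/2)$, and set
$$ M=\lfloor nq^{-\delta}\rfloor,\qquad M_0=\lfloor Lq^{\delta/2}\rfloor,\qquad\lambda=\log(M/2L)=(1-\delta+o(1))\log q. $$
For large $n$ we have $2L\le M_0\le M$. The claimed bound has order $R=L^rq^s(\log q)^{-s}$, and we call a class of pairs \emph{negligible} if it has size $o(R|X|)$.

For a pair $(x,y)$ let $a=|x\setminus y|$ and $b=|y\setminus x|$. Given $x$, $a$ and $b$, there are at most $L^an^b\le L^rq^b$ choices of $y$. Thus the pairs with $b<s$ are negligible, and by symmetry so are those with $a<s$.

Suppose that $a=b=s$. The pairs for which $y\setminus x$ meets $[M]$ number at most $L^sMn^{s-1}|X|\le L^rq^{s-\delta}|X|$, so they are negligible. By symmetry we may also assume that $x\setminus y$ avoids $[M]$. By Lemma \ref{lem:budget}, the number of remaining pairs is at most
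$$ \frac{(L/\lambda)^sn^s}{(s!)^2}|X|. $$
Letting $\delta\to0$ settles the even case. In the odd case these pairs are negligible, because $L\to\infty$.

It remains to treat $r=2s+1$, where we count the pairs with $a=s+1$ and $b=s$ and double the result. Let $i_0<i_1<\dots<i_s$ be the elements of $x\setminus y$. There are three classes.

If $i_0>M_0$, then Lemma \ref{lem:budget} with $M_0$ leaves $O_\delta(m^{s+1}n^s)=O_\delta(R/\log q)$ choices of $y$ for each $x$. This class is negligible.

If $i_0\le M_0$ and $i_1\le M$, then there are at most $L^sM_0Mn^{s-1}\le L^rq^{s-\delta/2}$ choices of $x$ for each $y$. This class is also negligible.

Otherwise $i_0\le M<i_1$. Write $x=u\cup w$ with $u=x\cap[M]$ and $w=x\setminus[M]$. There are at most $|u||w|^sn^s/(s!)^2$ choices of $y$. The family $X_w$ is closed under deleting elements, so \eqref{eq:harper} and Lemma \ref{lem:budget} give
$$ 2\sum_{u\in X_w}|u|=|X_w|\,d_1(X_w)\le|X_w|(L-\lambda|w|). $$
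Summing over $w$, the doubled count is at most
$$ |X|\frac{n^s}{(s!)^2}\max_{j\ge0}\,(L-\lambda j)j^s\le|X|\frac{n^s}{(s!)^2}\cdot\frac{s^s}{(s+1)^{s+1}}L\Big(\frac L\lambda\Big)^s. $$
Letting $\delta\to0$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:two}}\label{sec:two}

For $r\ge2$ and $0<a\le1/2$, put $\psi_r(a)=h(a)/(2a)^{1/r}$. Its derivative has the sign of $\phi(a)=rah'(a)-h(a)$, and
$$ \phi'(a)\ln2=(r-1)\ln\frac{1-a}a-\frac r{1-a} $$
decreases strictly from $+\infty$. Also $\phi(0+)=0$ and $\phi(1/2)=-1$. So $\psi_r$ first increases strictly from $0$ and then decreases strictly to $\psi_r(1/2)=1$. In particular $\min(\psi_r,1)$ is non-decreasing. For $r=2$ this shows that $\alpha_*$ is well defined, that $H^2\ge2h^{-1}(H)$ for $H\ge H_*$, and that
\begin{equation}\label{eq:above}
h(H^2/2)=H\psi_2(H^2/2)>H\qquad(H_*<H<1).
\end{equation}

\begin{proposition}\label{prop:theta}
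For $r\ge2$ we have $\Theta_r(H)\le\max(2h^{-1}(H),H^r)$.
\end{proposition}

\begin{proof}
Let $\nu$ be admissible. Since $h$ and $K_r$ are invariant under $p_i\mapsto1-p_i$, we may assume that $\nu$ is the image of Lebesgue measure under a non-increasing function $g:[0,1]\to[0,1/2]$. Define
$$ a(u)=u^{-r}\int_0^urv^{r-1}g(v)\dd v. $$
Then $a$ is non-increasing and $g\le a\le1/2$. By \eqref{eq:Kmin},
$$ \int K_r\dd\nu^{\otimes r}\le2\int\min_ip_i\dd\nu^{\otimes r}=2a(1), $$
and we may assume that $a(1)>0$. The function $G(u)=u(2a(u))^{1/r}$ is Lipschitz, with $G(0+)=0$ and $G'=(2a)^{1/r}g/a$ almost everywhere. By concavity of $h$,
$$ h(g)\ge\frac gah(a)=\psi_r(a)G'\ge\min\big(\psi_r(a(1)),1\big)G'. $$
Integrating over $[0,1]$ gives $H\ge\min\big(h(a(1)),(2a(1))^{1/r}\big)$. Hence $2a(1)\le\max(2h^{-1}(H),H^r)$.
\end{proof}

Since $K_2(p,p)=2p$ for $p\le1/2$, the point mass at $h^{-1}(H)$ gives $\Theta_2(H)\ge2h^{-1}(H)$. With Lemma \ref{lem:lip} and Proposition \ref{prop:theta}, this proves the formula for $\Theta_2$.

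For the second assertion we may pass to a subsequence on which $k/n\to\alpha$. Let $L=\log\binom nk$. If $\alpha>0$, then $L/n\to h(\alpha)$ and Theorem \ref{thm:main}(i) applies. If $\alpha=0$, then $L\le k\log(en/k)$ implies that $L^2=o(kn)$ and $L/\log(n/L)\le(1+o(1))k$. Proposition \ref{prop:small} gives the upper bound $(1+o(1))kn$, and the vectors of weight $k$ give the lower bound $k(n-k)$.

\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}

Write $d=d_2$ and $f(L)=L(L+1)/2$. To a non-empty set $Y\subset\{0,1\}^k$ we attach the quantities
$$ L=\log|Y|,\qquad t=k-1-L,\qquad b(Y)=\binom k2-d(Y)\ge0. $$
Note that
\begin{equation}\label{eq:top}
\binom k2-f(L)=(k-1)t+\frac{t(1-t)}2.
\end{equation}

For a coordinate $i$, let $c_i|Y|$ be the number of ordered pairs at distance two in $Y$ that differ in coordinate $i$. Put $p=\min(p_i,1-p_i)$ and $z=1-2p$. The random slice $Y'$ has parameters $L'=L-\ell$ and $t'=t-1+\ell$, and
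\begin{equation}\label{eq:cross}
d(Y)=c_i+\E d(Y'),\qquad\sum_ic_i=2d(Y),\qquad c_i\le2(k-1)p,\qquad c_i\le L.
\end{equation}
The first inequality holds because each point of the smaller slice has at most $k-1$ neighbours in the other slice. For the second, the moves that flip $i$ and one other coordinate turn each parity class into a copy of the $(k-1)$-dimensional cube, to which we apply \eqref{eq:harper}.

\begin{lemma}\label{lem:spectral}
If $k\ge4$ and $t<1$, then $d(Y)\le f(L)$, with equality only if $Y$ is a parity class of $\{0,1\}^k$.
\end{lemma}

\begin{proof}
If $t<0$, then $f(L)>\binom k2$. Suppose that $0\le t<1$. The Laplacian of the distance-two graph has eigenvalues $2j(k-j)$ for $0\le j\le k$, and its kernel is spanned by the indicators of the two parity classes. The projection of $1_Y$ to the kernel has squared norm at most $|Y|^2/2^{k-1}=2^{-t}|Y|$. Hence
$$ b(Y)\ge2(k-1)(1-2^{-t})\ge(k-1)\Big(t+\frac{t(1-t)}5\Big). $$
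The last step holds because $2-2^{1-t}-t$ vanishes at $0$ and $1$ and has second derivative below $-2/5$ on $[0,1]$. Comparison with \eqref{eq:top} gives the inequality, strictly if $t>0$. If $t=0$, equality means that $b(Y)=0$, so $Y$ is a parity class.
\end{proof}

Next we refine the asymptotic bound so that its error is proportional to $t$.

\begin{lemma}\label{lem:relative}
Let $\delta\in(0,1/3)$ and $n\ge n_0(\delta)$. If $X\subset\{0,1\}^n$ has $L\ge H_*n$ and $t\ge1$, then $d(X)\le f(L)+3\delta nt$.
\end{lemma}

\begin{proof}
Theorems \ref{thm:main}(i) and \ref{thm:two} give $d(X)\le f(L)+o(n^2)$, which suffices if $t\ge\delta^2n/2$.

For the remaining range, let $k_0=\lceil\delta n\rceil$ and $A=n^22^{-\delta(k_0-1)}$. We claim that every non-empty $Y\subset\{0,1\}^k$ with $k_0\le k\le n$ satisfies
\begin{equation}\label{eq:boundary}
b(Y)\ge\frac{(k-k_0)t}{1+\delta}-A2^t,
\end{equation}
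where $t$ is now the parameter of $Y$. We use induction on $k$. The right side is not positive if $k=k_0$, if $t\le0$, or if $t\ge\delta(k-1)$. So assume that $k>k_0$ and $\tau=t/(k-1)\in(0,\delta)$, and slice in any coordinate. By \eqref{eq:cross},
$$ b(Y)-\E b(Y')=k-1-c_i\ge(k-1)w,\qquad w=\max(z,\tau). $$
By \eqref{eq:ell} we have $\E t'\ge t-z^2$ and $\E2^{t'}\le2^t$. The inductive hypothesis therefore gives
$$ b(Y)\ge\frac{(k-k_0)t}{1+\delta}-A2^t+(k-1)\Big(w-\frac{\tau+z^2}{1+\delta}\Big). $$
Since $(w-\tau)(1-w)\ge0$, we have $\tau+z^2\le\tau+w^2\le(1+\tau)w$. This proves \eqref{eq:boundary}.

Now take $Y=X$ with $1\le t<\delta^2n/2$. Then $A2^t=o(1)$, so $b(X)\ge(1-3\delta)nt$ for large $n$. By \eqref{eq:top} we have $\binom n2\le f(L)+nt$, and the lemma follows.
\end{proof}

The following estimate supplies the slack in the main induction.

\begin{lemma}\label{lem:slack}
For every $\eps>0$ there is $\kappa>0$ such that
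$$ Hh(p)-\min(2p,H^2)\ge\kappa\big((1-H)+(1-2p)\big) $$
whenever $H_*+\eps/2\le H\le1$ and $2^{-7}\le p\le1/2$.
\end{lemma}

\begin{proof}
The left side is positive except at $(H,p)=(1,1/2)$. For $2p\ge H^2$ this follows from \eqref{eq:above} and the monotonicity of $h$. For $2p<H^2$, strict concavity gives $h(p)>(2p/H^2)h(H^2/2)\ge2p/H$.

By compactness, it remains to consider a neighbourhood of $(1,1/2)$. With $\tau=1-H$ and $z=1-2p$, the left side is at least
$$ \max(z,2\tau-\tau^2)-\tau-z^2\ge\frac{z+\tau}3-\tau^2-z^2, $$
where we have bounded the maximum below by the average with weights $1/3$ and $2/3$.
\end{proof}

We now prove the theorem. We may assume that $H_*+\eps\le1$. Put $L_j=(H_*+j\eps/2)n$ for $j=0,1,2$. Let $\gamma>0$ be small in terms of $\eps$, let $n$ be large in terms of $\eps$ and $\gamma$, and define
$$ \Phi_k(L)=f(L)+\gamma(L_2-L)_+(k-1-L)_+. $$
This function is non-decreasing in $k$. For $k\le n$ and $L\ge L_0$, its slope in $L$ is at least $L-2\gamma n\ge n/3$. We show by induction on $k$ that
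\begin{equation}\label{eq:claim}
d(Y)\le\Phi_k(L)\quad\text{for all }Y\subset\{0,1\}^k\text{ with }k\le n\text{ and }L\ge L_0.
\end{equation}

Here $k\ge L_0\ge n/3$, so $k$ is large. If $t<1$, then \eqref{eq:claim} follows from Lemma \ref{lem:spectral}. If $t\ge1$ and $L\le L_1$, it follows from Lemma \ref{lem:relative} with $\delta=\gamma\eps/6$. So assume that $t\ge1$ and $L>L_1$. By \eqref{eq:cross} we can choose a coordinate with $c_i\le2d(Y)/k$. Write $\Phi=\Phi_k(L)$.

\medskip\noindent
\emph{Case 1: $p\le2^{-7}$.} The larger slice has $L_0\le L'\le L$, so it satisfies $d\le\Phi$ by induction. The smaller slice, if it is non-empty, has $L'\le L-7$, and we claim that it satisfies $d\le\Phi-7n/3$. If $L'\ge L_0$, this follows from the inductive hypothesis and the bound on the slope. If $L'<L_0$, then
$$ d\le D_2(n,2^{L_0})\le f(L_0)+o(n^2)\le f(L_1)-7n/3. $$
Now \eqref{eq:cross} gives $d(Y)\le2np+\Phi-7np/3\le\Phi$, with strict inequality unless $p=0$.

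\medskip\noindent
\emph{Case 2: $p>2^{-7}$.} In this case $0\le\ell\le7$ and $|\ell-1|=O(z)$. Both slices have $L'\ge L_0$ and $t'\ge0$, and $\E t'\le t$. Since $f(L-\ell)=f(L)-L\ell+\ell(\ell-1)/2$, the inductive hypothesis gives
$$ d(Y)-c_i=\E d(Y')\le\Phi-Lh(p)+7\gamma t+O(z). $$
Suppose that $d(Y)\ge\Phi$. From $c_i\le2(k-1)p$ and $c_i\le2d(Y)/k$ we obtain
$$ d(Y)-c_i\ge\Phi-\min\big(2(k-1)p,\,2\Phi/k\big). $$
Put $H=L/(k-1)$, so that $H_*+\eps/2\le H\le1$ and $(k-1)(1-H)=t$. Then
$$ \frac{2\Phi}k\le\frac{L(L+1)}k+6\gamma t\le(k-1)H^2+\frac tk+6\gamma t. $$
Combining the last three displays with Lemma \ref{lem:slack}, we find that
$$ \kappa\big(t+(k-1)z\big)\le(k-1)\big(Hh(p)-\min(2p,H^2)\big)\le\Big(13\gamma+\frac1k\Big)t+O(z). $$
This is impossible when $\gamma<\kappa/20$ and $n$ is large. Hence $d(Y)<\Phi$ in this case, and \eqref{eq:claim} is proved.

\medskip
For $L\ge L_2$ we have $\Phi_k(L)=f(L)$, which gives the inequality in Theorem \ref{thm:exact}. Suppose that equality holds. As long as $t\ge1$, the two cases show that some coordinate is constant on the set. Deleting it preserves $L$ and $d$ and reduces $t$ by one. When $t<1$, Lemma \ref{lem:spectral} shows that the set is a parity class of the remaining cube. Conversely, a parity class of a subcube of dimension $L+1$ has $d=\binom{L+1}2=f(L)$.

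\end{document}
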